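\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\NG}{\mathcal N_G}
\newcommand{\amax}{\alpha^{\max}}
\newcommand{\bmax}{\beta^{\max}}
\newcommand{\tr}[1]{{}^t\!#1}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpr}{GSpr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Exp}{Exp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromax}{Theorem \ref{thm:max}}
\newtheorem*{intromin}{Theorem \ref{thm:min}}
\theoremstyle{definition}
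\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof of the maximality theorem for generalised Springer representations of $\SO(N,\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unipotent class of $\SO(N,\CC)$ whose Jordan blocks all have odd size, let $\cE$ be an irreducible equivariant local system on $C$, and let $\bar\rho(C,\cE)$ be the associated total generalised Springer representation. La proved that $\bar\rho(C,\cE)$ has a constituent of multiplicity $1$ whose Springer support is strictly larger than that of every other constituent, and that this constituent becomes the smallest one after twisting by the sign character. We give a short proof of both statements. It starts from Lusztig's description of the generalised Springer correspondence and his orthogonality relations, and otherwise uses only basic facts about Schur functions. Its main step is a set of three elementary inequalities for a single Hall--Littlewood creation operator.
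\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G=\SO(N,\CC)$ with $N\geq1$. Write $\NG$ for the set of pairs $(C,\cE)$ formed by a unipotent class of $G$ and an irreducible $G$-equivariant local system on it. Lusztig's generalised Springer correspondence \cite{Lus84} matches each pair with an irreducible representation $\GSpr(C,\cE)$ of a relative Weyl group, and $C$ is called the Springer support of that representation. If $\mult(C,\cE;C',\cE')$ denotes the number of copies of $\cE$ in $\bigoplus_m\mathcal H^{2m}\IC(\bar C',\cE')|_C$, then the total generalised Springer representation is
\[
\bar\rho(C,\cE)=\bigoplus_{(C',\cE')\in\NG}\mult(C,\cE;C',\cE')\,\GSpr(C',\cE').
\]
Its constituent with the smallest support is $\GSpr(C,\cE)$. This paper concerns the constituent with the largest support.

Let $\lambda(C)$ be the partition of $N$ given by the Jordan blocks of $C$. It determines $C$ unless all its parts are even, in which case $C$ is called \emph{degenerate}. A class $C$ lies in the boundary of $C'$ exactly when $\lambda(C)<\lambda(C')$ in the dominance order \cite[Theorem 6.2.5]{CM}. We give new proofs of the following two theorems of La \cite[Theorems 4.2 and 4.6]{La22}, whose counterparts for $\Sp(2n)$ are due to Waldspurger \cite{Wal}.

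\begin{intromax}
Let $(C,\cE)\in\NG$, and assume that every part of $\lambda(C)$ is odd. Exactly one pair $(C^{\max},\cE^{\max})\in\NG$ has the following properties:
\begin{enumerate}[(1)]
\item $\mult(C,\cE;C^{\max},\cE^{\max})=1$;
\item every other pair $(C',\cE')$ with $\mult(C,\cE;C',\cE')\neq0$ satisfies $\lambda(C')<\lambda(C^{\max})$.
\end{enumerate}
The class $C^{\max}$ is non-degenerate.
\end{intromax}

\begin{intromin}
Under the same assumption, exactly one pair $(C^{\min},\cE^{\min})\in\NG$ has the following properties:
\begin{enumerate}[(1)]
\item $\GSpr(C^{\min},\cE^{\min})$ has multiplicity $1$ in $\sgn\otimes\bar\rho(C,\cE)$;
\item every other constituent $\GSpr(C',\cE')$ of $\sgn\otimes\bar\rho(C,\cE)$ satisfies $\lambda(C')>\lambda(C^{\min})$.
\end{enumerate}
It is given by $\GSpr(C^{\min},\cE^{\min})=\sgn\otimes\GSpr(C^{\max},\cE^{\max})$.
\end{intromin}

The only earlier proof that we know is the one in \cite{La22}, which follows \cite{Wal}. (The extensions to classes with even parts in \cite[\S4.3]{La22} and \cite{La24} build on the two theorems above, and we do not discuss them.) That proof has two stages. The first expresses the multiplicities by a raising operator formula. It rests on Shoji's theory of Hall--Littlewood functions for complex reflection groups \cite{Sho01}, on a root system argument comparing two families of such functions, and, in type $D$, on \cite{Sho02}. The formula is an alternating sum over a product of two symmetric groups, and the second stage finds the largest bipartition for which this sum is non-zero. For this, La imports Waldspurger's analysis of certain recursively defined sets $P_{A,B;s}$ of bipartitions, which occupies several sections of \cite{Wal}, and shows that two of these sets consist of the same single element.

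We keep the two stages but use none of those results. To $(C,\cE)$ we attach a word $w$, whose letters are the parts of its bipartition, and a symmetric function $H_w$, obtained by applying one creation operator for each letter. The new point is that the effect of one operator on the partial sums
\[
\mu_1+\dots+\mu_a+\nu_1+\dots+\nu_b
\]
of a bipartition $(\mu,\nu)$ can be bounded term by term (Lemma \ref{lem:three}), and that these bounds are already sharp. No cancellation has to be analysed. Two of the three inequalities identify $H_w$ with a graded version of $\bar\rho(C,\cE)$, in types $B$ and $D$ at once. The third shows that the largest value of the partial sum above is a number $f_w(a,b)$ computed in one greedy pass through $w$. Comparing $f_w(a+1,b)$ with $f_w(a,b+1)$ then gives both theorems, together with a formula \eqref{eq:defmax} for the maximal constituent.

Several ingredients come from earlier work. The operators are those of Jing \cite{Jin} and Garsia \cite{Gar}, in the form that Orr and Shimozono \cite{OS} attach to the cyclic quiver with two vertices. Proposition \ref{prop:green} is an operator form of the formula of Shoji, Waldspurger and La, who also prove it by checking two triangularity conditions; what differs is how we check them. The extremal bipartitions in Proposition \ref{prop:tight} play the role of Waldspurger's set $P(\alpha,\beta)$, and $f_w(1,0)$ and $f_w(0,1)$ are the numbers produced by his procedures (a) and (b). The idea of deducing minimality from maximality for a second kind of symbol is also his. Lemma \ref{lem:order} is \cite[Lemma 4.1]{La22}, which we reprove from the same identity.

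In \S\ref{sec:comb} we define words and the function $f_w$. In \S\ref{sec:gsc} we recall the generalised Springer correspondence and construct the word of $(C,\cE)$. The three inequalities and the formula for $\bar\rho(C,\cE)$ are in \S\ref{sec:green}, and the two theorems are proved in \S\ref{sec:max}.

\section{Partition and word combinatorics}\label{sec:comb}

\subsection{Partitions}
Partitions are padded with infinitely many zeros, and $\cR$ denotes the set of weakly decreasing sequences of integers that tend to $-\infty$. For a sequence $x$, put $S_r(x)=x_1+\dots+x_r$, with $S_0(x)=0$. We write $x\leq y$ if $S_r(x)\leq S_r(y)$ for all $r$, and $x<y$ if moreover $x\neq y$. For two sequences, put
\[
S_{a,b}(x,y)=S_a(x)+S_b(y).
\]
The sum $x+y$ is taken termwise, $x\sqcup y$ is the decreasing rearrangement of all the terms of $x$ and $y$, and $j*x=(j,x_1,x_2,\dots)$.

A bipartition of $n$ is a pair of partitions of total size $n$. For a bipartition $(\mu,\nu)$ and $\xi,\eta\in\cR$, let $\Lambda_{\xi,\eta}(\mu,\nu)=(\mu+\xi)\sqcup(\nu+\eta)$. Then
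\begin{equation}\label{eq:union}
S_r(\Lambda_{\xi,\eta}(\mu,\nu))=\max_{a+b=r}\big(S_{a,b}(\mu,\nu)+S_{a,b}(\xi,\eta)\big).
\end{equation}

\subsection{The function $f_w$}
A \emph{letter} is a symbol $m^+$ (positive) or $m^-$ (negative) with a \emph{value} $m\in\Z_{\geq0}$. A \emph{word} is a finite sequence of letters in which the values of the letters of each sign weakly decrease. The values of its positive letters and of its negative letters form the \emph{bipartition of the word}.

For $a,b\in\Z_{\geq0}$, define $f_w(a,b)$ as follows. Start in the state $(a,b)$ and read $w$ from left to right. A positive letter proposes to add $(-1,1)$ to the state, and a negative letter proposes to add $(1,-1)$. If the result lies in $\Z_{\geq0}^2$, make the move and \emph{take} the letter. Otherwise skip the letter. Let $f_w(a,b)$ be the sum of the values taken. Thus $f_\varnothing=0$ and
\begin{equation}\label{eq:f}
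f_{m^+v}(a,b)=
\begin{cases}
m+f_v(a-1,b+1)&\text{if }a\geq1,\\
f_v(0,b)&\text{if }a=0,
\end{cases}
\end{equation}
and symmetrically for $m^-v$.

Let $a_i$ and $b_i$ be the numbers of positive and negative letters among the first $i$ letters of $w$, and let $d_i=a_i-b_i$, so that $d_0=0$. If $i$ is the first index with $d_i\notin[-b,a]$, we call the $i$-th letter the \emph{exit letter} for $(a,b)$. It is positive if $d_i=a+1$ and negative if $d_i=-b-1$.

\begin{lemma}\label{lem:exit}
If the exit letter for $(a,b)$ is $m^\pm$, then $f_w(a+1,b)-f_w(a,b+1)=\pm m$. If there is no exit letter, then $f_w(a,b)$, $f_w(a+1,b)$ and $f_w(a,b+1)$ all equal the sum of the values in $w$.
\end{lemma}

\begin{proof}
From each of the three starting states, all letters are taken for as long as $d_i$ stays in $[-b,a]$. This proves the second statement. If the exit letter is $m^+$, the readings that start at $(a+1,b)$ and $(a,b+1)$ reach it in the states $(1,a+b)$ and $(0,a+b+1)$. The first takes it and the second skips it. They are then in the same state, so they agree afterwards. The case $m^-$ is symmetric.
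\end{proof}

If $m^+v$ is a word, then no positive letter of $v$ has value larger than $m$. The lemma applied to $v$ therefore gives
\begin{equation}\label{eq:greedy}
f_v(a,b)\leq m+f_v(a-1,b+1)=f_{m^+v}(a,b)\qquad(a\geq1).
\end{equation}

\section{Symbols and the generalised Springer correspondence}\label{sec:gsc}

\subsection{Symbols}
Let $\rho_{(\mu,\nu)}$ be the irreducible character of $W(B_n)$ labelled by a bipartition $(\mu,\nu)$ of $n$, so that $\rho_{((n),\varnothing)}$ is trivial and $\sgn\otimes\rho_{(\mu,\nu)}=\rho_{(\tr\nu,\tr\mu)}$. The characters $\rho_{(\mu,\nu)}$ and $\rho_{(\nu,\mu)}$ have the same restriction to $W(D_n)$. It is irreducible if $\mu\neq\nu$, and it is the sum of two distinct irreducible characters if $\mu=\nu$. Different unordered pairs give disjoint restrictions.

The relative Weyl groups of $G$ are indexed by the integers $k\geq0$ for which $n=(N-k^2)/2$ is a non-negative integer. They are $W_k=W(B_n)$ for $k>0$ and $W_0=W(D_n)$. For $x\in\Z$, write $\underline x=(x,x-2,x-4,\dots)$, and put
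\[
\Lambda_k(\mu,\nu)=(\mu+\underline k)\sqcup(\nu+\underline{-k}).
\]

Let $\lambda=\lambda(C)$ for a unipotent class $C$. Write $(\lambda_j+1-j)_j=(2z_i)_i\sqcup(2z_i'-1)_i$ with $z,z'\in\cR$, and put $p_\lambda=(z_i+1-i)_i\sqcup(z_i'+1-i)_i$. This is the sequence of entries of Lusztig's symbol, in the normalisation of \cite[\S2]{La22}. We need only the following part of the explicit correspondence.

\begin{theorem}[{\cite[\S13]{Lus84}}]\label{thm:gsc}
The map $\GSpr$ is a bijection from $\NG$ to the disjoint union of the sets of irreducible characters of the groups $W_k$. If $\GSpr(C,\cE)$ is a constituent of $\rho_{(\mu,\nu)}|_{W_k}$, then $p_{\lambda(C)}=\Lambda_k(\mu,\nu)$.
\end{theorem}

The even parts of $\lambda$ have even multiplicity, so their indices, including those of the zeros, fall into \emph{couples} $(j,j+1)$ with $\lambda_j=\lambda_{j+1}$. The number $\lambda_j+1-j$ has the parity of $j$ when $\lambda_j$ is odd, and a couple supplies one number of each parity. Substituting in the definition gives
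\begin{equation}\label{eq:p}
\begin{aligned}
(p_\lambda)_j&=(\lambda_j+3)/2-j&&\text{if $\lambda_j$ is odd},\\
(p_\lambda)_j=(p_\lambda)_{j+1}&=(\lambda_j+2)/2-j&&\text{if $(j,j+1)$ is a couple}.
\end{aligned}
\end{equation}
In particular, $C$ is degenerate exactly when every term of $p_\lambda$ occurs twice. In Theorem \ref{thm:gsc}, this means that $k=0$ and $\mu=\nu$.

\begin{lemma}\label{lem:order}
Let $\lambda,\lambda'$ be the partitions of two unipotent classes of $G$. The inequalities $\lambda\leq\lambda'$ and $p_\lambda\leq p_{\lambda'}$ are equivalent, and hence so are $\lambda<\lambda'$ and $p_\lambda<p_{\lambda'}$.
\end{lemma}

\begin{proof}
Let $\delta_r(\lambda)$ be $1$ if $(r,r+1)$ is a couple, and $0$ otherwise. By \eqref{eq:p},
\[
2S_r(p_\lambda)=S_r(\lambda)+2r-r^2-\delta_r(\lambda).
\]
So $S_r(p_\lambda)=\lfloor(S_r(\lambda)+2r-r^2)/2\rfloor$, which gives one implication. Conversely, $p_\lambda\leq p_{\lambda'}$ gives $S_r(\lambda)\leq S_r(\lambda')$ whenever $\delta_r(\lambda)=0$. If $\delta_r(\lambda)=1$, then $\delta_{r\pm1}(\lambda)=0$, and
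\[
2S_r(\lambda)=S_{r-1}(\lambda)+S_{r+1}(\lambda)\leq S_{r-1}(\lambda')+S_{r+1}(\lambda')\leq2S_r(\lambda').\qedhere
\]
\end{proof}

\subsection{The word of $(C,\cE)$}\label{subsec:word}
For the rest of the paper, fix $(C,\cE)\in\NG$ such that $\lambda=\lambda(C)$ has $t$ parts, all odd. Write $p=p_\lambda$. By \eqref{eq:p}, the numbers $p_j+j$ weakly decrease and are at least $2$ for $j\leq t$, and they lie in $\{1,2\}$ for $j>t$. We obtain
\begin{equation}\label{eq:gaps}
p_1>\dots>p_t>p_{t+1}=p_{t+2}=-t,\qquad p_{i+r}+r\leq p_i\quad(1\leq i\leq t,\ r\geq0).
\end{equation}
The assumption on $\lambda$ enters the proof only through \eqref{eq:gaps}.

Let $W=W_k$ be the relative Weyl group of $(C,\cE)$, and let $n=(N-k^2)/2$. Choose $(\alpha,\beta)$ such that $\GSpr(C,\cE)$ is a constituent of $\rho_{(\alpha,\beta)}|_W$. If $k=0$, then $\alpha\neq\beta$ because $p_1>p_2$. So $\GSpr(C,\cE)=\rho_{(\alpha,\beta)}|_W$ in all cases.

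We have $p=A\sqcup B$, where $A=\alpha+\underline k$ and $B=\beta+\underline{-k}$ are strictly decreasing. The \emph{word of $(C,\cE)$} is the word of length $t$ whose $i$-th letter is $\alpha_j^+$ if $p_i=A_j$, and $\beta_j^-$ if $p_i=B_j$. By \eqref{eq:gaps} this is unambiguous, and $A_{a_t+1}=B_{b_t+1}=-t$. Adding these two equations gives $\alpha_{a_t+1}+\beta_{b_t+1}=0$, so the bipartition of the word is $(\alpha,\beta)$.

\begin{lemma}\label{lem:word}
Let $w$ be the word of $(C,\cE)$. If its exit letter for $(a,b)$ is $m^+$, then $m+2(k-a)>0$. If it is $m^-$, then $m-2(k+b)>0$.
\end{lemma}

\begin{proof}
Suppose that the exit letter is $m^+$ and is in position $i$. Then $a_{i-1}-b_{i-1}=a$, and
\[
m+k-2a_{i-1}=p_i>p_{i+1}\geq B_{b_{i-1}+1}\geq-k-2b_{i-1}.
\]
The other case is symmetric, with $k$ replaced by $-k$.
\end{proof}

\section{Green functions and creation operators}\label{sec:green}

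\subsection{Orthogonality of Green functions}
For $\iota=(C_\iota,\cE_\iota)$ and $\iota'$ in $\NG$, write $\rho_\iota=\GSpr(\iota)$. Let $\Pi_{\iota,\iota'}(q)$ be the polynomial whose coefficient of $q^m$ is the multiplicity of $\cE_\iota$ in $\mathcal H^{2m}\IC(\bar C_{\iota'},\cE_{\iota'})|_{C_\iota}$. We have $\Pi_{\iota,\iota}=1$, and for $\iota\neq\iota'$ we have $\Pi_{\iota,\iota'}=0$ unless $\lambda(C_\iota)<\lambda(C_{\iota'})$. Determinants below refer to the action of $W$ on $\CC^n$ by signed permutations.

\begin{theorem}[{\cite[24.7 and Theorem 24.8]{Lus86}}]\label{thm:lusztig}
We have $\Pi_{\iota,\iota'}=0$ if $\iota$ and $\iota'$ belong to different $k$. On the set of pairs that belong to $W=W_k$, there is a matrix identity $\tr\Pi\,L\,\Pi=\Omega$ over $\Q(q)$, where $L_{\iota,\iota'}=0$ whenever $C_\iota\neq C_{\iota'}$, and
\[
\Omega_{\iota,\iota'}=\frac{q^{(\dim C_\iota+\dim C_{\iota'})/2}}{|W|}\sum_{\sigma\in W}\frac{\rho_\iota(\sigma)\rho_{\iota'}(\sigma)}{\det(q-\sigma)}.
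\]
\end{theorem}

Here a non-zero factor common to all entries of Lusztig's matrix $\Omega$ has been absorbed into $L$. Put $u=q^{-1}$. For $\Q(u)$-valued class functions on $W$, and for $\iota$ belonging to $W$, define
\[
\langle F,F'\rangle=\frac1{|W|}\sum_{\sigma\in W}\det(1-u\sigma)F(\sigma)F'(\sigma),\qquad
\bar\rho_u(\iota)=\sum_{\iota'}u^{(\dim C_{\iota'}-\dim C_\iota)/2}\,\Pi_{\iota,\iota'}(u^{-1})\,\rho_{\iota'}.
\]
At $u=1$, the function $\bar\rho_u(\iota)$ is the character of $\bar\rho(\iota)$.

\begin{corollary}\label{cor:unique}
Let $U$ be the $\Q(u)$-span of the characters $\rho_{\iota}$ of $W$ with $\lambda(C_{\iota})>\lambda$. Then $\bar\rho_u(C,\cE)$ is the only element of $\GSpr(C,\cE)+U$ that is orthogonal to $U$.
\end{corollary}

\begin{proof}
The characters of $W$ are real, so the Gram matrix $(\langle\rho_\iota,\rho_{\iota'}\rangle)$ is the matrix of multiplication by $\det(1-u\sigma)$. Its inverse is the matrix of multiplication by $\det(1-u\sigma)^{-1}$. Hence $\Omega$ is invertible, and the $(\iota,\iota')$ entry of $L^{-1}=\Pi\,\Omega^{-1}\,\tr\Pi$ is $\langle\bar\rho_u(\iota),\bar\rho_u(\iota')\rangle$ times a power of $u$. This pairing therefore vanishes when $C_\iota\neq C_{\iota'}$.

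As $\Pi$ is unitriangular, $\bar\rho_u(C,\cE)$ lies in $\GSpr(C,\cE)+U$, and $U$ is spanned by the $\bar\rho_u(\iota)$ with $\lambda(C_\iota)>\lambda$. So $\bar\rho_u(C,\cE)$ is orthogonal to $U$. It is the only such element because the form is non-degenerate on $U$: its Gram matrix is the identity at $u=0$.
\end{proof}

\subsection{Creation operators}
We work with symmetric functions in two alphabets $X,Y$ over $\Q[u]$, in plethystic notation, and write $\Exp[Z]=\sum_{j\geq0}h_j[Z]$. The products $s_{(\mu,\nu)}=s_\mu[X]s_\nu[Y]$ form a basis. We say that $(\mu,\nu)$ \emph{occurs} in $F$ if the coefficient of $s_{(\mu,\nu)}$ in $F$ is non-zero. Apart from the Pieri rules, we use two standard facts.

The first is the characteristic map $\rho_{(\mu,\nu)}\mapsto s_{(\mu,\nu)}$ \cite[I, Appendix B]{Mac}, by which we identify class functions on $W(B_n)$ with symmetric functions of degree $n$. It attaches to a cycle of length $r$ and sign $\pm$ the factor $\psi_r[X]\pm\psi_r[Y]$, where $\psi_r$ is the power sum. Such a cycle contributes $1\mp u^r$ to $\det(1-u\sigma)$. So multiplication by $\det(1-u\sigma)$ becomes the substitution
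\[
\theta F=F[X-uY,\,Y-uX].
\]

The second is Bernstein's formula \cite[I.5, Example 29]{Mac}:
\[
\Exp[zX]\,s_\mu[X-z^{-1}]=\sum_{j\in\Z}z^j s_{j*\mu}[X].
\]
Here $s_{j*\mu}$ is defined by the Jacobi--Trudi determinant, and is an ordinary Schur function if $j\geq\mu_1$. In general, permuting rows shows that it is $0$ or $\pm s_{\mu'}$, where $(\mu_i'-i)_i$ is the decreasing rearrangement of $(j-1,\mu_1-2,\mu_2-3,\dots)$. The $a$ largest of these numbers either include $j-1$ or do not. Thus if $s_{j*\mu}=\pm s_{\mu'}$, then
\begin{equation}\label{eq:straighten}
S_a(\mu')=\max\big(j+S_{a-1}(\mu),\ S_a(\mu)-a\big)\qquad(a\geq0),
\end{equation}
with the convention $S_{-1}=-\infty$.

Define operators $H_m^+$ and $\tilde H_m^+$ by
\begin{align*}
\sum_m z^mH_m^+F&=\Exp[zX]\,F[X-z^{-1},\,Y+uz^{-1}],\\
\sum_m z^m\tilde H_m^+F&=\Exp[zX-uzY]\,F[X-z^{-1},\,Y],
\end{align*}
and define $H_m^-$ and $\tilde H_m^-$ by exchanging the roles of the two alphabets. Direct substitution gives $\theta H_m^\pm=\tilde H_m^\pm\theta$. By Bernstein's formula and the Pieri rules,
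\begin{align}
H_m^+s_{(\mu,\nu)}&=\sum_{j\geq0}\ \sum_{\nu/\nu'\text{ a horizontal $j$-strip}}u^j\,s_{(m+j)*\mu}[X]\,s_{\nu'}[Y],\label{eq:H}\\
\tilde H_m^+s_{(\mu,\nu)}&=\sum_{j\geq0}\ \sum_{\nu'/\nu\text{ a vertical $j$-strip}}(-u)^j\,s_{(m-j)*\mu}[X]\,s_{\nu'}[Y].\label{eq:Htilde}
\end{align}
For a word $w$, define $H_w$ by $H_\varnothing=1$ and $H_{m^\pm v}=H_m^\pm H_v$. Its degree in $X,Y$ is the sum of the values in $w$. From now on we write out statements and induction steps for positive letters only. Those for negative letters are obtained by exchanging the two components.

\begin{lemma}\label{lem:three}
Let $a,b,m\geq0$.
\begin{enumerate}[(1)]
\item If $(\mu',\nu')$ occurs in $H_m^+s_{(\mu,\nu)}$, then
\[
m+S_{a-1,b}(\mu,\nu)\leq S_{a,b}(\mu',\nu')\leq\max\big(m+S_{a-1,b+1}(\mu,\nu),\ S_{a,b}(\mu,\nu)-a\big).
\]
\item If $(\mu',\nu')$ occurs in $\tilde H_m^+s_{(\mu,\nu)}$, then
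\[
S_{a,b}(\mu',\nu')\leq\max\big(m+S_{a-1,b}(\mu,\nu),\ S_{a,b}(\mu,\nu)-a+b\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A horizontal $j$-strip $\nu/\nu'$ has at most $\nu_{b+1}$ boxes below row $b$, so
\[
S_b(\nu)-j\leq S_b(\nu')\leq\min\big(S_{b+1}(\nu)-j,\ S_b(\nu)\big).
\]
Adding \eqref{eq:straighten} for $(m+j)*\mu$ gives (1). A vertical $j$-strip $\nu'/\nu$ satisfies $S_b(\nu')\leq S_b(\nu)+\min(j,b)$. Adding \eqref{eq:straighten} for $(m-j)*\mu$ gives (2).
\end{proof}

\subsection{Multiplicities}

\begin{proposition}[cf.\ {\cite[\S3.3]{La22}}]\label{prop:green}
If $w$ is the word of $(C,\cE)$, then $\bar\rho_u(C,\cE)=H_w|_W$.
\end{proposition}

\begin{proof}
We prove three assertions.
\begin{enumerate}[(a)]
\item The coefficient of $s_{(\alpha,\beta)}$ in $H_w$ is $1$.
\item If $(\mu,\nu)\neq(\alpha,\beta)$ occurs in $H_w$, then $\Lambda_k(\mu,\nu)>p$.
\item If $(\mu,\nu)$ occurs in $\theta H_w$, then $\Lambda_k(\mu,\nu)\leq p$.
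\end{enumerate}
By Theorem \ref{thm:gsc} and Lemma \ref{lem:order}, (a) and (b) show that $H_w|_W\in\GSpr(C,\cE)+U$. Since $\langle H_w|_W,\rho_\iota\rangle$ is the coefficient of $\rho_\iota$ in $(\theta H_w)|_W$, (c) shows that $H_w|_W$ is orthogonal to $U$. Corollary \ref{cor:unique} then gives the result.

(a) This holds for any word and its bipartition, by induction on the length. Let $w=m^+v$, so that $\alpha_1=m$. If $s_{(m+j)*\mu}=\pm s_\alpha$ with $j\geq0$, then $j=0$ by \eqref{eq:straighten} with $a=1$, and the rearrangement rule forces $\mu=(\alpha_2,\alpha_3,\dots)$. By \eqref{eq:H}, the required coefficient equals that of $s_{((\alpha_2,\alpha_3,\dots),\beta)}$ in $H_v$.

(b) For $r\leq t$, the sum of the first $r$ values in $w$ is $S_{a_r,b_r}(\alpha,\beta)$. Applying the lower bound in Lemma \ref{lem:three}(1) to each of the first $r$ letters gives
\begin{equation}\label{eq:prefix}
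S_{a_r,b_r}(\mu,\nu)\geq S_{a_r,b_r}(\alpha,\beta).
\end{equation}
The case $r=t$ shows that $S_{a,b}(\mu,\nu)=n=S_{a,b}(\alpha,\beta)$ whenever $a\geq a_t$ and $b\geq b_t$. For $p=\Lambda_k(\alpha,\beta)$, the maximum in \eqref{eq:union} is attained at $(a_r,b_r)$ if $r\leq t$, and at some $(a,b)$ with $a\geq a_t$, $b\geq b_t$ if $r>t$. Hence $\Lambda_k(\mu,\nu)\geq p$. Equality would force equality in \eqref{eq:prefix} for all $r\leq t$, and so $(\mu,\nu)=(\alpha,\beta)$.

(c) For $0\leq i\leq t$, let $w^i$ and $p^i$ be obtained from $w$ and $p$ by deleting the first $i$ terms. Put $\xi^i=\underline{k-2a_i}$ and $\eta^i=\underline{-k-2b_i}$. We show by descending induction on $i$ that $\Lambda_{\xi^i,\eta^i}(\mu,\nu)\leq p^i$ for every $(\mu,\nu)$ occurring in $\theta H_{w^i}$. For $i=t$ only $(\varnothing,\varnothing)$ occurs, and equality holds. The case $i=0$ is (c).

Assume the statement for some $i\geq1$, and let the $i$-th letter be $m^+$. Any $(\mu',\nu')$ occurring in $\theta H_{w^{i-1}}$ occurs in $\tilde H_m^+s_{(\mu,\nu)}$ for some $(\mu,\nu)$ occurring in $\theta H_{w^i}$. We have
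\[
\xi^{i-1}=(p_i-m)*\xi^i=\xi^i+(2,2,\dots),\qquad\eta^{i-1}=\eta^i.
\]
Add $S_{a,b}(\xi^{i-1},\eta^{i-1})$ to the inequality in Lemma \ref{lem:three}(2), using the first expression for $\xi^{i-1}$ in the first term of the maximum and the second expression in the second. By \eqref{eq:union} and the induction hypothesis, for $r\geq1$ we get
\[
S_r(\Lambda_{\xi^{i-1},\eta^{i-1}}(\mu',\nu'))\leq\max\big(p_i+S_{r-1}(p^i),\ S_r(p^i)+r\big)=S_r(p^{i-1}),
\]
where the equality holds because $p_{i+r}+r\leq p_i$, by \eqref{eq:gaps}.
\end{proof}

In particular, when $k=0$ the two constituents of $\rho_{(\mu,\mu)}|_W$ have equal multiplicities in $\bar\rho(C,\cE)$. In other words, $\mult(C,\cE;C',\cE')$ is the same for the two degenerate classes $C'$ with a given partition.

\section{The maximal and minimal constituents}\label{sec:max}

\subsection{Extremal terms of $H_w$}
A \emph{path} is the set of points visited by a walk in $\Z_{\geq0}^2$ that starts at $(0,0)$ and has steps $(1,0)$ and $(0,1)$, infinitely many of each. A bipartition $(\mu,\nu)$ is \emph{$w$-tight} on a path $\Gamma$ if $S_{a,b}(\mu,\nu)=f_w(a,b)$ for all $(a,b)\in\Gamma$. There is at most one such bipartition, because each of its parts is the increment of $f_w$ along a step of $\Gamma$.

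\begin{proposition}\label{prop:tight}
Let $w$ be any word.
\begin{enumerate}[(1)]
\item If $(\mu,\nu)$ occurs in $H_w$, then $S_{a,b}(\mu,\nu)\leq f_w(a,b)$ for all $a,b\geq0$.
\item On every path there is a $w$-tight bipartition, and its coefficient in $H_w$ is a power of $u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are clear for the empty word. Let $w=m^+v$, and assume them for $v$. Put $\pi(0,b)=(0,b)$, and $\pi(a,b)=(a-1,b+1)$ for $a\geq1$.

Suppose that $(\mu,\nu)$ occurs in $H_v$ and that $(\mu',\nu')$ occurs in $H_m^+s_{(\mu,\nu)}$. If $a\geq1$, then $S_{a,b}(\mu,\nu)-a<f_v(a,b)\leq f_w(a,b)$ by \eqref{eq:greedy}. So for all $a,b\geq0$, the upper bound in Lemma \ref{lem:three}(1) and \eqref{eq:f} give
\begin{equation}\label{eq:step}
S_{a,b}(\mu',\nu')\leq f_w(a,b),\quad\text{with equality only if }S_{\pi(a,b)}(\mu,\nu)=f_v(\pi(a,b)).
\end{equation}
This proves (1).

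Let $\Gamma$ be a path whose first step of type $(1,0)$ goes from $(0,l)$ to $(1,l)$. Then $\pi(\Gamma)$ is the path obtained by changing that step to $(0,1)$. Now let $(\mu,\nu)$ be the $v$-tight bipartition on $\pi(\Gamma)$. By \eqref{eq:step}, no other term of $H_v$ can contribute to a bipartition that is $w$-tight on $\Gamma$. Since $(0,l+1)\in\pi(\Gamma)$, part (1) for $v$ and \eqref{eq:greedy} give
\[
\mu_1+S_l(\nu)\leq f_v(1,l)\leq m+f_v(0,l+1)=m+S_{l+1}(\nu).
\]
Thus $\mu'=(m+\nu_{l+1})*\mu$ is a partition. Let $\nu'$ be $\nu$ with its $(l+1)$-th part deleted. Then $\nu/\nu'$ is a horizontal strip of size $\nu_{l+1}$, so by \eqref{eq:H} the coefficient of $s_{(\mu',\nu')}$ in $H_m^+s_{(\mu,\nu)}$ is $u^{\nu_{l+1}}$. Finally,
\[
S_{a,b}(\mu',\nu')=
\begin{cases}
S_{0,b}(\mu,\nu)&\text{if }a=0,\ b\leq l,\\
m+S_{a-1,b+1}(\mu,\nu)&\text{if }a\geq1,\ b\geq l.
\end{cases}
\]
These two cases cover $\Gamma$, so $(\mu',\nu')$ is $w$-tight on $\Gamma$ by \eqref{eq:f}. This proves (2).
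\end{proof}

\subsection{Maximality}
From now on, $w$ is the word of $(C,\cE)$. Record the successive ranges of the sequence $d_0,\dots,d_t$ in the set
\[
R=\Big\{\Big(\max_{0\leq j\leq i}d_j,\ -\min_{0\leq j\leq i}d_j\Big)\colon 0\leq i\leq t\Big\}.
\]
This is the beginning of a path. Let $(a^*,b^*)$ be its last point, and let $R^*=\{(a,b)\colon a\geq a^*,\ b\geq b^*\}$. The set $R^*$ consists of the pairs with no exit letter, so $f_w=n$ on $R^*$. Extend $R$ to a path, and let $(\amax,\bmax)$ be the $w$-tight bipartition on it. Then $S_{a^*,b^*}(\amax,\bmax)=n$, and so
\begin{equation}\label{eq:defmax}
S_{a,b}(\amax,\bmax)=f_w(a,b)\qquad\text{for all }(a,b)\in R\cup R^*.
\end{equation}
The equations indexed by $R$ already determine $(\amax,\bmax)$ among the bipartitions of $n$.

\begin{proposition}\label{prop:dominance}
Let $\kappa\in\{1,2\}$. Let $\xi,\eta\in\cR$ satisfy $\xi_i=\eta_i+\kappa k$ and $\eta_i-\eta_{i+1}\leq\kappa$ for all $i$. If $(\mu,\nu)\neq(\amax,\bmax)$ occurs in $H_w$, then
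\[
\Lambda_{\xi,\eta}(\mu,\nu)<\Lambda_{\xi,\eta}(\amax,\bmax).
\]
\end{proposition}

\begin{proof}
Put $g(a,b)=f_w(a,b)+S_{a,b}(\xi,\eta)$. If the exit letter for $(a,b)$ is $m^+$, then Lemmas \ref{lem:exit} and \ref{lem:word} give
\[
g(a+1,b)-g(a,b+1)=m+\xi_{a+1}-\eta_{b+1}\geq m+\kappa(k-a)\geq\tfrac\kappa2\big(m+2(k-a)\big)>0.
\]
If it is $m^-$, then in the same way $g(a,b+1)-g(a+1,b)\geq m-\kappa(k+b)>0$.

Let $(a,b)$ maximise $g$ on the line $a+b=r$. We claim that $(a,b)\in R\cup R^*$. If $(a,b)\notin R^*$, it has an exit letter, in position $i$ say. Suppose that this letter is positive; the other case is symmetric. Then $d_0,\dots,d_{i-1}$ lie in $[-b,a]$, and $d_{i-1}=a$. If none of them were equal to $-b$, then we would have $b\geq1$, and the same letter would be the exit letter for $(a,b-1)$. This would give $g(a+1,b-1)>g(a,b)$, contrary to the choice of $(a,b)$. So their range is exactly $[-b,a]$, and $(a,b)\in R$.

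By \eqref{eq:union}, Proposition \ref{prop:tight}(1), the claim and \eqref{eq:defmax},
\[
S_r(\Lambda_{\xi,\eta}(\mu,\nu))\leq\max_{a+b=r}g(a,b)\leq S_r(\Lambda_{\xi,\eta}(\amax,\bmax)).
\]
For $r\leq a^*+b^*$, the line $a+b=r$ meets $R\cup R^*$ in a single point, which lies in $R$ and is the only maximiser of $g$ on that line. Equality in the first inequality then forces $S_{a,b}(\mu,\nu)=f_w(a,b)$ at this point. This cannot happen at every point of $R$, as $(\mu,\nu)\neq(\amax,\bmax)$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $(C,\cE)\in\NG$, and assume that every part of $\lambda(C)$ is odd. Exactly one pair $(C^{\max},\cE^{\max})\in\NG$ has the following properties:
\begin{enumerate}[(1)]
\item $\mult(C,\cE;C^{\max},\cE^{\max})=1$;
\item every other pair $(C',\cE')$ with $\mult(C,\cE;C',\cE')\neq0$ satisfies $\lambda(C')<\lambda(C^{\max})$.
\end{enumerate}
The class $C^{\max}$ is non-degenerate.
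\end{theorem}

\begin{proof}
Suppose first that $k=0$. The first letter of $w$, say $m^+$, is the exit letter for $(0,0)$, so $m>0$ by Lemma \ref{lem:word}. Hence $\amax_1=f_w(1,0)=m+f_w(0,1)>\bmax_1$, and $\amax\neq\bmax$. For every $k$, therefore, $\rho_{(\amax,\bmax)}|_W$ is irreducible and equals $\GSpr(C^{\max},\cE^{\max})$ for a pair with $C^{\max}$ non-degenerate.

Set $u=1$ in Proposition \ref{prop:green}. By Proposition \ref{prop:tight}(2), we obtain
\begin{equation}\label{eq:final}
\bar\rho(C,\cE)=\rho_{(\amax,\bmax)}|_W+\sum c_{\mu,\nu}\,\rho_{(\mu,\nu)}|_W,\qquad c_{\mu,\nu}\in\Z,
\end{equation}
where the sum is over the other bipartitions that occur in $H_w$. These satisfy $\Lambda_k(\mu,\nu)<\Lambda_k(\amax,\bmax)$, by Proposition \ref{prop:dominance} with $\kappa=2$, $\xi=\underline k$ and $\eta=\underline{-k}$. By Theorem \ref{thm:gsc} and Lemma \ref{lem:order}, every constituent $\GSpr(C',\cE')$ of a term in the sum has $\lambda(C')<\lambda(C^{\max})$. This proves (1) and (2). Two different pairs with these properties would each have a strictly smaller partition than the other, so the pair is unique.
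\end{proof}

\subsection{Minimality}
For $x\in\cR$ and $c\in\Z$, put $T_c(x)=\sum_i\max(x_i-c,0)$. Then
\[
T_c(x)=\max_{r\geq0}\,(S_r(x)-rc),\qquad S_r(x)=\min_{c\in\Z}\,(T_c(x)+rc).
\]
So $x\leq y$ if and only if $T_c(x)\leq T_c(y)$ for all $c$. Let $M_c=\Lambda_{\xi,\eta}$ for the sequences
\[
\xi_i=\Big\lfloor\frac{c+k-i}2\Big\rfloor,\qquad\eta_i=\Big\lfloor\frac{c-k-i}2\Big\rfloor.
\]
They satisfy the hypotheses of Proposition \ref{prop:dominance} with $\kappa=1$.

\begin{lemma}\label{lem:transpose}
For each $c\in\Z$, the sum $T_c(\Lambda_k(\tr\nu,\tr\mu))+T_0(M_c(\mu,\nu))$ takes the same value on all bipartitions $(\mu,\nu)$ of $n$.
\end{lemma}

\begin{proof}
It suffices to show that adding a box to a bipartition increases the sum by $1$. Add a box to $\mu$ in row $i$ and column $j$. One term of $\Lambda_k(\tr\nu,\tr\mu)$ increases by $1$ and becomes $i-k+2-2j$. So the first summand increases, by $1$, exactly when $i-k+2-2j>c$. One term of $M_c(\mu,\nu)$ increases by $1$ and becomes $j+\xi_i$. So the second summand increases, by $1$, exactly when $j+\xi_i\geq1$, that is, when $i-k+2-2j\leq c$. For a box of $\nu$, replace $k$ by $-k$.
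\end{proof}

\begin{theorem}\label{thm:min}
Under the assumption of Theorem \ref{thm:max}, exactly one pair $(C^{\min},\cE^{\min})\in\NG$ has the following properties:
\begin{enumerate}[(1)]
\item $\GSpr(C^{\min},\cE^{\min})$ has multiplicity $1$ in $\sgn\otimes\bar\rho(C,\cE)$;
\item every other constituent $\GSpr(C',\cE')$ of $\sgn\otimes\bar\rho(C,\cE)$ satisfies $\lambda(C')>\lambda(C^{\min})$.
\end{enumerate}
It is given by $\GSpr(C^{\min},\cE^{\min})=\sgn\otimes\GSpr(C^{\max},\cE^{\max})$.
\end{theorem}

\begin{proof}
Let $(\mu,\nu)\neq(\amax,\bmax)$ occur in $H_w$. For every $c$, Proposition \ref{prop:dominance} gives $M_c(\mu,\nu)<M_c(\amax,\bmax)$, and hence
\[
T_0(M_c(\mu,\nu))\leq T_0(M_c(\amax,\bmax)).
\]
This inequality is strict for some $c$. Indeed, $T_e(M_0(\mu,\nu))<T_e(M_0(\amax,\bmax))$ for some $e\in\Z$, and $T_e\circ M_0=T_0\circ M_{-2e}$. Lemma \ref{lem:transpose} now gives
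\[
\Lambda_k(\tr\nu,\tr\mu)>\Lambda_k(\tr\bmax,\tr\amax).
\]
Tensor \eqref{eq:final} with $\sgn$, and apply Theorem \ref{thm:gsc} and Lemma \ref{lem:order}. This shows that the pair corresponding to $\sgn\otimes\rho_{(\amax,\bmax)}|_W$ satisfies (1) and (2). Uniqueness follows as in Theorem \ref{thm:max}.
\end{proof}

\subsection{Example}
\begin{example}
Let $N=7$, $k=1$ and $(\alpha,\beta)=(111,\varnothing)$. Then $A=(2,0,-2,-5,\dots)$ and $B=(-1,-3,-5,\dots)$, so $\lambda=(3,1,1,1,1)$ and $w=1^+1^+0^-1^+0^-$. The sequence $(d_i)$ is $0,1,2,1,2,1$, so $R=\{(0,0),(1,0),(2,0)\}$. Since $f_w(1,0)=2$ and $f_w(2,0)=3$, formula \eqref{eq:defmax} gives $(\amax,\bmax)=(21,\varnothing)$. For comparison, \eqref{eq:H} gives
\[
H_w=s_{(111,\varnothing)}+u\,s_{(11,1)}+u^2s_{(21,\varnothing)}.
\]
The supports of the three terms have partitions $(3,1,1,1,1)<(3,2,2)<(5,1,1)$. After tensoring with $\sgn$, the partitions are $(3,3,1)$, $(3,3,1)$ and $(2,2,1,1,1)$, and the last of these is the smallest.
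\end{example}

\end{document}
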